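# Sobolev orthogonal polynomials: the balance problem and the problem of bounded zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Szegő theorem for Sobolev orthogonal polynomials of any order with exponential weights, uniformly in all coupling parameters. This solves the balance problem of Alfaro, Moreno-Balcázar, Peña and Rezola for the even Levin–Lubinsky class. For first-order Freud–Sobolev products we obtain pointwise bulk and edge asymptotics and prove that all zeros are eventually real and simple. Finally, we answer negatively the question whether compactly supported measures give Sobolev orthogonal polynomials with bounded zeros. For a generic pair of smooth weights supported on $[-1,1]$, the zeros are dense in $\mathbb C$.

## 1. Introduction

### 1.1. Previous results

Let $S_n$ be the monic polynomial of degree $n$ minimizing $\int P^2d\mu_0+\lambda\int P'^2d\mu_1$.

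**Balance.** For which $\lambda=\lambda_n$ do both measures affect $S_n$, and what are the asymptotics?

For Szegő weights on $[-1,1]$, fixed $\lambda$ is treated in [MF] and the balanced case in [AMR]. For recent work on the circle see [MS]. For general exponential weights, Geronimo, Lubinsky and Marcellán [GLM] treated fixed $\lambda$, where the derivative term dominates.

Alfaro, Moreno-Balcázar, Peña and Rezola [AMPR] argued heuristically that balance occurs at $\lambda_n\asymp a_n^2/n^2$, where $a_n$ is the Mhaskar–Rakhmanov–Saff number. They proved asymptotics for the single weight $e^{-x^4}$, at fixed nonreal points. For this weight the zeros are known to be real [MB].

Little [Li] recently found a Riemann–Hilbert representation for polynomial potentials. He notes that existing methods reach neither the edge behaviour nor the local oscillations in the balanced regime.

**Bounded zeros.** If $\mu_0,\mu_1$ have compact support, are the zeros of all the $S_n$ bounded?

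López Lagomasino and Pijeira [LP] proved this when multiplication by $x$ is bounded in the Sobolev norm. The general question is recorded as open in [RS], and [EG] gives recent sufficient conditions. For regular measures with support $[-1,1]$, all but $o(n)$ zeros approach the interval [GK].

### 1.2. Notation

Let $I=(-A,A)$, $0<A\le\infty$, and let $W=e^{-Q}$ be an even weight of the class $\mathcal F(C^2+)$ of [LL]. Precisely, we assume:

- $Q\in C^1(I)\cap C^2(I\setminus\{0\})$ is even, $Q(0)=0$, $Q''>0$ on $(0,A)$, and $Q(A-)=\infty$.
- $T=xQ'/Q$ satisfies $T\ge\Lambda>1$ and is quasi-increasing: $T(x)\le CT(y)$ for $0<x<y<A$.
- $Q''/Q'\le CQ'/Q$ on $(0,A)$, and $Q''/Q'\ge cQ'/Q$ near $A$.

We call $W$ a *Freud weight* if $T$ is bounded, as for $Q=|x|^\alpha$, $\alpha>1$.

Let $P_n$ and $p_n=\gamma_nP_n$ be the monic and orthonormal polynomials for $W^2$. Write $\|\cdot\|$ for the norm of $L^2(W^2dx)$, and $\Pi_n$ for the polynomials of degree at most $n$. The function $s\mapsto a_s$ is the inverse of
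$$\mathsf n(a)=\frac2\pi\int_0^1\frac{auQ'(au)}{\sqrt{1-u^2}}\,du.$$

Put $\Omega=\overline{\mathbb C}\setminus[-1,1]$, $\varphi(z)=z+\sqrt{z^2-1}$, $\zeta=1/\varphi(z)$, and $d\omega=dx/(\pi\sqrt{1-x^2})$. We identify $\Omega$ with the unit disc through $\zeta$. Values on the real axis are limits from above. Define
$$g_t(z)=\int_0^t\log\varphi(z/a_s)\,ds,\qquad G_n(z)=\frac{a_n}{n}g_n'(a_nz),\qquad \Psi_n(z)=\frac{e^{g_n(a_nz)}}{\sqrt{\pi a_n(1-\zeta^2)}}.$$
On $(-a_n,a_n)$ we have $|g_n'|^2=Q'^2+\pi^2\sigma_n^2$, where $\sigma_n$ is the equilibrium density of mass $n$.

### 1.3. New results

Fix $m\ge1$. For $\lambda_0>0$ and $\lambda_1,\dots,\lambda_m\ge0$, let $S_n$ be the monic polynomial of degree $n$ minimizing
$$\|P\|_S^2=\sum_{k=0}^m\lambda_k\int_I P^{(k)}(x)^2\,w_{k,n}(x/a_n)\,W^2(x)\,dx.$$
The measurable functions $w_{k,n}\ge0$ are subject to two conditions.

**(H1)** The family $\{\log w_{k,n}\}$ is relatively compact in $L^1(\omega)$.

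**(H2)** There are $K$ and a real polynomial $v\not\equiv0$, with no zeros outside $[-1,1]$, such that
$$v^2w_{k,n}\le(1+|x|)^K,\qquad \int_{\mathbb R} w_{k,n}(x)(1+|x|)^{-K}dx\le Kn^K.$$

For example, after absorbing constants in $\lambda_k$, this covers the fixed measures $(1+x^2)^{\nu_k}W^2dx$ on $\mathbb R$, for any real $\nu_k$.

Define the *effective weight* and its geometric mean by
$$\rho_n(x)=\sum_{k=0}^m\lambda_k\Big(\frac n{a_n}\Big)^{2k}|G_n(x)|^{2k}w_{k,n}(x),\qquad \Gamma_n=\exp\int\log\rho_n\,d\omega.$$
Let $B_n$ be the outer function in the disc with $B_n(0)=1$ and $|B_n(e^{i\theta})|^2=\Gamma_n/\rho_n(\cos\theta)$.

**Theorem 1.** *As $n\to\infty$, the following hold uniformly in $\lambda_0,\dots,\lambda_m$.*

(a) $\|S_n\|_S^2=(1+o(1))\,\Gamma_n\|P_n\|^2$.

(b) $S_n(a_nz)/P_n(a_nz)=(1+o(1))B_n(\zeta)$, *locally uniformly in $\Omega$.*

(c) *Put $\Phi_k(a_nx)=2(n/a_n)^k\operatorname{Re}[G_n(x)^kB_n(\zeta)\Psi_n(x)]$ for $|x|<1$, and $\Phi_k=0$ elsewhere. Then*
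$$\sum_k\lambda_k\int_I(\gamma_nS_n^{(k)}-\Phi_k)^2\,w_{k,n}(x/a_n)W^2dx=o(\Gamma_n).$$

For $\mu_0=\mu_1=W^2dx$ we get
$$\rho_n=1+L_n|G_n|^2,\qquad L_n=\lambda n^2/a_n^2.$$
If $L_n\to0$ then $S_n\sim P_n$ off the support. If $L_n\to\infty$ then $B_n\sim2\zeta/G_n$ and $S_n'\sim nP_{n-1}$. Both terms survive in $\rho_n$ exactly when $L_n\asymp1$, as predicted in [AMPR]. For the measures $(1+x^2)^{\nu_k}W^2dx$ the balance condition is $\lambda\asymp n^{-2}a_n^{2+2\nu_0-2\nu_1}$.

For pointwise results we use the natural envelope of $p_n(a_nz)$,
$$\mathcal E_n(z)=a_n^{-1/2}\,|e^{g_n(a_nz)}|\,|1+n^{-1/3}-\zeta^2|^{-1/2}.$$

**Theorem 2.** *Let $W$ be a Freud weight and $\|P\|_S^2=\|P\|^2+\lambda\|P'\|^2$. The following hold uniformly in $\lambda\ge0$.*

(a) *Locally uniformly on $(-1,1)$,*
$$\gamma_nS_n(a_nx)=2\operatorname{Re}[B_n(\zeta)\Psi_n(x)]+o(|\Psi_n(x)|).$$

(b) *If $z_n\to\pm1$ in $\mathbb C$, then*
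$$\gamma_nS_n(a_nz_n)=B_n(1)p_n(a_nz_n)+o(\mathcal E_n(z_n)).$$

(c) *Theorem 1(b) also holds at points $z_n\to x\in(-1,1)$ with $n|\operatorname{Im}z_n|\to\infty$. In particular,*
$$S_n(z)/P_n(z)=\sqrt{\Gamma_n/\rho_n(0)}+o(1)\quad\text{locally uniformly in }\mathbb C\setminus\mathbb R.$$

(d) *There is $n_0(Q)$ such that all zeros of $S_n$ are real and simple for every $n\ge n_0$ and every $\lambda\ge0$.*

By (b), the Airy asymptotics of $p_n$, known for instance for $Q=|x|^\alpha$ [KM], carry over with the factor $B_n(1)$.

For $Q=|x|^\alpha$ and fixed $\lambda>0$, we have $|G_n(0)|=\alpha/(\alpha-1)$, so (c) gives
$$S_n(z)/P_n(z)\to2-2/\alpha.$$
For $W^2=e^{-x^4}$ we have $G_n=2\zeta+\frac23\zeta^3$. If $n^{3/2}\lambda_n\to L\in(0,\infty)$, then $B_n\to(1+\zeta^2/\varphi(u))^{-1}$ with $u=(20L+3\sqrt3)/(12L)$. The value at $\zeta=i$ is the limit found in [AMPR].

Finally, let $X$ be the complete metric space of nonnegative $C^\infty(\mathbb R)$ functions vanishing outside $[-1,1]$, with the $C^\infty$ topology.

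**Theorem 3.** *There is a residual set of pairs $(w_0,w_1)\in X^2$ with the following properties. Both weights are positive on $(-1,1)$. For the fixed Sobolev norm*
$$\int_{-1}^1P^2w_0\,dx+\int_{-1}^1P'^2w_1\,dx,$$
*every open disc in $\mathbb C$ contains a zero and a critical point of $S_n$ for infinitely many $n$.*

Thus the zeros need not be bounded, even for regular measures with the same support.

Rakhmanov's ratio theorem also fails for Sobolev products with weights positive almost everywhere. Indeed, if $S_{n+1}/S_n\to\varphi/2$ locally uniformly off $[-1,1]$, then the zeros in any closed disc off the interval would eventually be independent of $n$.

The proof of Theorem 1 builds on the extremal method of Szegő and Widom, used for Sobolev products on compact sets in [MF, AMR]. Theorem 2 rests on a discrete Caccioppoli inequality for the Fourier coefficients of $S_n$. The proof of Theorem 3 is independent of the other two.

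## 2. Preliminaries

Constants $c,C>0$ never depend on $n$ or on the $\lambda_k$. Put
$$\partial=\frac{a_n}n\frac d{dx},\qquad \beta=\min(\Lambda-1,\tfrac12),\qquad d(z)=\min(1,|z-1|,|z+1|).$$

Since $\mathsf n(a)/a$ increases, $1\le a_s/a_t\le s/t$ for $s\ge t$. Abel inversion of the definition of $\mathsf n$ gives the familiar formula (cf. [BR])
$$Q(x)=\int_0^\infty\log|\varphi(x/a_s)|\,ds.$$
Hence $|e^{g_n}|W=1$ on $[-a_n,a_n]$. Moreover, for $t\le n$, $J>0$ and $a_nx\in I$,
$$|e^{g_t(a_nx)}|\,W(a_nx)\le|\varphi(a_nx/a_{n+J})|^{-J}.\tag{1}$$
On $(-1,1)$,
$$a_n|\Psi_n(x)|^2W^2(a_nx)\,dx=\tfrac12\,d\omega.\tag{2}$$
For $f\in\Pi_n$, the function $f(a_nz)e^{-g_n(a_nz)}$ is analytic in $\Omega$, so the maximum principle applies to it.

**Lemma 1.** *We have*
$$\frac c{1+|z|}\le|G_n(z)|\le \frac C{d(z)},\qquad -\operatorname{Im}G_n(x)\ge1-|x|\quad(|x|<1).$$
*The $G_n$ are locally equicontinuous on $\{\operatorname{Im}z\ge0\}\setminus\{\pm1\}$. The functions $n^{-1}\operatorname{Re}g_n(a_nz)$ are locally equicontinuous on $\mathbb C$. For Freud weights, $|G_n|\le C$.*

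*Proof.* With the probability density $\tau_n(r)=a_n\mathsf n'(a_nr)/n$ on $(0,1)$,
$$G_n(z)=\int_0^1\frac{\tau_n(r)\,dr}{\sqrt{z^2-r^2}}.$$
For fixed $z$ the integrand stays in one quadrant, which gives the lower bound on $|G_n|$. The bound on $\operatorname{Im}G_n$ follows from $\int_0^r\tau_n\le r$.

The function $x^{-\beta}(xQ')'\asymp x^{-1-\beta}QT^2$ is quasi-increasing. Hence so is $a^{-\beta}\mathsf n'(a)$. Comparing $\tau_n(r)$ with its mean over $[(1+r)/2,1]$ gives $\tau_n(r)\le Cr^\beta/(1-r)$. For Freud weights $a\mathsf n'(a)\asymp\mathsf n(a)$, and then $\tau_n(r)\le Cr^\beta$.

Next,
$$r^\beta|z^2-r^2|^{-1/2}\le r^{\beta-1}+\big|r-|z|\big|^{\beta-1}.$$
By uniform integrability, $z\mapsto r^\beta(z^2-r^2)^{-1/2}$ is a bounded continuous map from the closed upper half-plane to $L^1(0,1)$. Splitting the integral at $r=1-d(z)/2$ gives the remaining claims about $G_n$.

Finally, $n^{-1}\operatorname{Re}g_n(a_nz)=\int\log|\varphi(z/r)|\tau_n(r)\,dr$. Near $z=\pm1$ this kernel is Hölder continuous in $z$, uniformly in $r$. Elsewhere we use the bound on $G_n$. ∎

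In particular, $\zeta/G_n$ is uniformly bounded and $G_n/\zeta\in H^p$ for $p<1/2$. So $G_n/\zeta$ is outer, with value $2$ at $\zeta=0$.

For $x=\cos\theta$ write $\Psi_n=|\Psi_n|e^{i\Theta_n}$, where $\Theta_n(x)=\operatorname{Im}g_n(a_nx)+\theta/2-\pi/4$. We use two results of Levin and Lubinsky [LL, Theorems 1.17 and 15.3]:
$$|p_nW|(x)\,|a_n^2-x^2|^{1/4}\le C\quad\text{on }I,\tag{3}$$
$$p_n(a_nx)=2|\Psi_n(x)|\big(\cos\Theta_n(x)+o(1)\big)\quad\text{locally uniformly on }(-1,1).\tag{4}$$

By Lemma 1, inside a compact subset of $(-1,1)$ the phase $\Theta_n$ is linear up to $o(1)$ on intervals of length $O(1/n)$, with slope of order $n$. This gives a Riemann–Lebesgue property.

**(RL)** In such a compact set, averages of $e^{2i\Theta_n}$ over intervals of length $\ell_n$ tend to zero if $n\ell_n\to\infty$. In particular, $\int fe^{2i\Theta_n}d\omega\to0$ for $f\in L^1(\omega)$.

**Lemma 2.** *Fix integers $j,k\ge0$.*

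(a) *We have $|p_n(a_nz)|\le C|\Psi_n(z)|$. For real $x$,*
$$|(\partial^kp_n)(a_nx)|\le Ca_n^{-1/2}d(x)^{-k-1}|e^{g_n(a_nx)}|.$$

(b) *We have $p_{n-j}(a_nz)=(1+o(1))\zeta^j\Psi_n(z)$, locally uniformly in $\Omega$ and at points $z_n$ as in Theorem 2(c). In particular, $\gamma_{n-j}/\gamma_n\sim(a_n/2)^j$.*

(c) *Locally uniformly on $(-1,1)$,*
$$(\partial^kp_{n-j})(a_nx)=2\operatorname{Re}[G_n^k\zeta^j\Psi_n]+o(|\Psi_n|).$$

*Proof.* (a) Use (3) and the maximum principle. Then apply Cauchy's estimate on the disc of radius $d(x)/(2n)$ about $x$. On that disc $\operatorname{Re}g_n(a_nz)$ varies by $O(1)$.

(b) The function $p_n(a_nz)/\Psi_n(z)$ is uniformly bounded in $\Omega$. By (4), its upper boundary values are $1+e^{-2i\Theta_n}+o(1)$, and the lower ones are their conjugates. Poisson's formula in $\zeta$ and (RL) prove the case $j=0$, because the Poisson kernel varies on a scale much larger than $1/n$. The general case follows from $a_{n-j}/a_n\to1$ and the definition of $g_t$.

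(c) The case $k=0$ follows from (4) in the same way. The entire functions
$$u\mapsto p_{n-j}(a_n(x+u/n))/|\Psi_n(x)|$$
are locally bounded by (a). For real $u$ they equal $2\operatorname{Re}[\zeta^je^{i\Theta_n(x)}e^{G_n(x)u}]+o(1)$. Vitali's theorem allows differentiation at $u=0$. ∎

## 3. Proof of Theorem 1

It suffices to show that every sequence of degrees tending to infinity, with arbitrary parameters, has a subsequence along which the assertions hold.

Normalize so that the numbers $t_{k,n}=\lambda_k(n/a_n)^{2k}$ sum to $1$. Passing to a subsequence, assume that $t_{k,n}\to t_k$, that $G_n\to G$ locally uniformly on the set in Lemma 1, and that $\log w_{k,n}\to\log w_k$ almost everywhere and in $L^1(\omega)$. Put
$$\rho=\sum_k t_k|G|^{2k}w_k,\qquad \Gamma=\exp\int\log\rho\,d\omega.$$
Since $|\log\rho_n|\le\sum_k|\log w_{k,n}|+2m\big|\log|G_n|\big|$, Lemma 1 gives $\log\rho_n\to\log\rho$ in $L^1(\omega)$.

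Thus $\Gamma_n\to\Gamma$, and $B_n$ converges locally uniformly to the outer function $B$ associated with $\rho$. By Kolmogorov's theorem on conjugate functions, the boundary values converge in measure.

Write $s=\gamma_nS_n$ and $N_k(f)=\int(\partial^kf)^2w_{k,n}(x/a_n)W^2dx$, so that $\|f\|_S^2=\sum t_{k,n}N_k(f)$.

### Step 1. Upper bound

Let $R=(v(x)(1-x^2))^{m+1}$ have degree $r$ and leading coefficient $\ell$. Let $b(\zeta)=\sum b_j\zeta^j$ be a real polynomial with $b_0=1$. Define
$$U_n(a_nx)=\sum_jb_j\Big[v(x)\Big(1-\frac{a_n^2x^2}{a_{n-r-j}^2}\Big)\Big]^{m+1}p_{n-r-j}(a_nx).$$
This polynomial has degree $n$ and leading coefficient $(1+o(1))\ell2^{-r}\gamma_n$.

By Leibniz' rule and Lemma 2(c), for $k\le m$ and locally uniformly on $(-1,1)$,
$$(\partial^kU_n)(a_nx)=2\operatorname{Re}[RG^k\zeta^rb(\zeta)\Psi_n]+v(x)\,o(|\Psi_n|).$$
Lemma 2(a), (H2) and (1) give, for some $K'$ and every fixed $J$,
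$$a_n(\partial^kU_n)(a_nx)^2\,w_{k,n}(x)W^2(a_nx)\le C(1+|x|)^{K'}|\varphi(a_nx/a_{n+J})|^{-2J}.$$
So the left side has an integrable majorant. Since $J$ is arbitrary, it tends to zero for $|x|>1$. By (2) and (RL),
$$\|U_n\|_S^2\to\int|b|^2R^2\rho\,d\omega.$$

By Szegő's theorem, the infimum of the right side over $b$ is $\exp\int\log(R^2\rho)\,d\omega$. This equals $(\ell2^{-r})^2\Gamma$, because all zeros of $R$ lie in $[-1,1]$. Hence
$$\limsup\|s\|_S^2\le\Gamma.\tag{5}$$

### Step 2. A crude bound on $s$

We claim that, for sequences $f\in\Pi_n$ and each $k$,
$$\int f^2w_{k,n}(x/a_n)W^2dx\le e^{o(n)}\iff\max_{[-a_n,a_n]}|fW|\le e^{o(n)}.\tag{6}$$
The implication from right to left follows from the maximum principle, (1) and (H2).

Conversely, put $F(z)=f(a_nz)e^{-g_n(a_nz)}$. Jensen's inequality and (H1) give $\int\log^+|F|\,d\omega=o(n)$. By subharmonicity in $\zeta$, the area integral of $\log^+|F|$ over $|z|\le2$ is also $o(n)$. Now apply the sub-mean inequality to $\log|f(a_nz)|$ on discs of small fixed radius centred on $[-1,1]$. The equicontinuity of $n^{-1}\operatorname{Re}g_n(a_nz)$ gives (6).

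Choose $k_0$ with $t_{k_0}>0$. By (5), $N_{k_0}(s)=O(1)$.

Suppose that $N_k(s)\le e^{o(n)}$ for some $k\ge1$, and let $U$ be the $k$-fold primitive of $s^{(k)}$ based at $0$. Since $Q$ increases with $|x|$, (6) gives $N_l(U)\le e^{o(n)}$ for $l<k$. The polynomials $s$ and $U$ have the same derivatives of order at least $k$. By minimality,
$$\sum_{l<k}t_{l,n}N_l(s)\le e^{o(n)}\max_{l<k}t_{l,n}.$$
The maximum is positive because $\lambda_0>0$. So, along a subsequence, $N_l(s)\le e^{o(n)}$ for some $l<k$. Repeating the argument, we reach $N_0(s)\le e^{o(n)}$.

### Step 3. Normality

The functions $F_{k,n}(z)=(\partial^ks)(a_nz)/\Psi_n(z)$ are analytic in $\Omega$, each of them is bounded, and $F_{0,n}(\infty)\to1$. On compact subsets of $\mathbb C\setminus[-1,1]$,
$$F_{k+1,n}=\big(G_n+O(1/n)\big)F_{k,n}+F_{k,n}'/n.\tag{7}$$
By Step 2 and (7), all of them are at most $e^{o(n)}$ on such sets.

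Let $D_{k,n}$ be the outer function, positive at $0$, with $|D_{k,n}(e^{i\theta})|^2=w_{k,n}(\cos\theta)$. If $t_k>0$, then (2) and (5) show that $D_{k,n}F_{k,n}$ is bounded in $H^2$. Thus the sequence $F_{k_0,n}$ is locally bounded. By (7), so is $F_{k,n}$ for $k>k_0$.

To go downwards, suppose that $F_{k+1,n}$ is locally bounded. Let $M(r)$ be the maximum of $|F_{k,n}|$ on the concentric subdisc of radius $r$ of a fixed closed disc in $\mathbb C\setminus[-1,1]$. Since $|G_n|\ge c$ there, (7) and Cauchy's estimate give, for a large constant $C_1$,
$$M(r)\le C+\tfrac12M(r+C_1/n).$$
Iterating $cn$ times gives $M(r)\le2C+2^{-cn}e^{o(n)}$.

Hence all the sequences $F_{k,n}$ are locally bounded in $\Omega$. Along a subsequence, (7) gives
$$F_{k,n}\to G^kF,\qquad F(\infty)=1.$$
The function $F$ belongs to the Smirnov class, because $G^{k_0}F$ does and $\zeta/G$ is bounded.

### Step 4. Lower bound

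Fix $k$ with $t_k>0$. Then $D_{k,n}F_{k,n}$ converges weakly in $H^2$, and $D_{k,n}/|D_{k,n}|$ converges in measure on the circle. Therefore
$$\sqrt{w_{k,n}}\,F_{k,n}\rightharpoonup h_k:=\sqrt{w_k}\,G^kF\quad\text{in }L^2(\omega).$$
The function $u_{k,n}=\sqrt{w_{k,n}}F_{k,n}e^{i\Theta_n}$ is real. So weak convergence and (RL) give
$$\int\big(u_{k,n}-2\operatorname{Re}(h_ke^{i\Theta_n})\big)^2d\omega=\int u_{k,n}^2\,d\omega-2\int|h_k|^2d\omega+o(1).\tag{8}$$
By (2), the contribution of $[-a_n,a_n]$ to $N_k(s)$ is $\frac12\int u_{k,n}^2d\omega$. Consequently
$$\liminf\|s\|_S^2\ge\int|F|^2\rho\,d\omega=\Gamma\,\|F/B\|_{H^2}^2\ge\Gamma.$$
Here $F/B\in H^2$ by Smirnov's theorem, and its value at $\zeta=0$ is $1$. Comparison with (5) forces equality throughout, so $F=B$. This proves (a) and (b).

Equality also forces three quantities to tend to zero: the left side of (8), the terms $t_{k,n}N_k(s)$ with $t_k=0$, and the contribution to $\|s\|_S^2$ from outside $[-a_n,a_n]$. Finally, $\sqrt{t_{k,n}w_{k,n}}\,G_n^kB_n$ is bounded by $\sqrt{\Gamma_n}$ and converges in measure, hence in $L^2(\omega)$. This proves (c). ∎

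## 4. Proof of Theorem 2

For Freud weights,
$$Q'(a_n)\asymp n/a_n,\qquad da_s/ds\asymp a_s/s,\qquad a_n\le Cn^{1/\Lambda}.$$
Put $e_n(x)=a_n^{-1/2}(|1-x^2|+n^{-2/3})^{-1/4}$. We use four standard facts. For the first three see [LL, Theorems 1.17–1.19 and Chapter 10], and for the last see [DL].

- **(F1)** $|p_nW|(a_nx)\le Ce_n(x)$ on $\mathbb R$.
- **(F2)** The largest zero of $p_n$ is $(1+o(1))a_n$. For large $n$, if $a_n\xi$ is the midpoint of two consecutive zeros, then $|p_nW|(a_n\xi)\ge ce_n(\xi)$.
- **(F3)** $\|\partial f\|\le C\|f\|$ for $f\in\Pi_n$.
- **(F4)** $\min_{R\in\Pi_n}\|f-R\|\le C(a_n/n)\|f'\|$ for every polynomial $f$.

Identify $f=\sum_{j=0}^nf_jp_{n-j}$ with the sequence $(f_j)$. Integration by parts shows that the matrix of $\partial$ is
$$\partial_{ij}=\frac{2a_n}n\int Q'p_{n-i}p_{n-j}W^2dx\quad(i>j),\qquad \partial_{ij}=0\quad(i\le j).$$

**Lemma 3.** *There is $\varepsilon\in(0,1)$ such that, for $j\le n/2$ and integers $M\ge1$,*
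$$\sum_{i>j}\partial_{ij}^2\min\Big(1,\frac{i-j}M\Big)^2\le C\kappa^2M^{-2\sigma}\tag{9}$$
*with either of the choices*
$$(\kappa,\sigma)=\Big(1,\frac{1+\beta}2\Big),\qquad(\kappa,\sigma)=\Big(a_n^{1/2}n^{-\varepsilon/2},\,1-\frac\varepsilon4\Big).$$
*In both cases $\kappa\ge c$.*

*Proof.* Let $V(x)=(a_n/n)Q'(a_nx)$, and let $\varpi$ be its modulus of continuity on $[-6,6]$. On that interval $V$ is increasing and uniformly bounded, $V(1)\asymp1$, and $V'(x)\le C|x|^{\beta-1}$. Hence $ch\le\varpi(h)\le Ch^\beta$ for $h\le1$.

We also have
$$\varpi(1/n)\le Ca_nn^{-1-\varepsilon}.\tag{10}$$
To see this, integrate $Q''$ over an interval of length $h=a_n/n$ in $[-6a_n,6a_n]$. The part in $|x|\ge n^\varepsilon$ contributes at most $ChQ'(6a_n)n^{-\varepsilon}\le Cn^{-\varepsilon}$. The rest contributes at most $C(h^\beta+hn^{C\varepsilon})$, which is $O(n^{-\varepsilon})$ for small $\varepsilon$.

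Let $M\le n$. Convolve $V(6\cos\theta)$ with a Jackson kernel of degree at most $M$, which is bounded by $CM(1+M|t|)^{-4}$. This gives $R\in\Pi_M$ such that, on $[-6,6]$,
$$|V-R|\le C\varpi(1/M),\qquad\int_{-6}^6|V-R|\,dx\le \frac CM,\qquad |V-R|\le \frac CM\ \text{ for }|x|\ge\tfrac14.$$
The second bound uses bounded variation. The third uses the Lipschitz bound away from $0$.

By (3), the probability measure $d\nu=a_n(p_{n-j}W)^2(a_nx)\,dx$ has uniformly bounded density on $|x|\le1/4$. For $|x|\ge6$ its density is at most $C(|x|/3)^{-4n}$, by Lemma 2(a) and (1) with $J=2n$. In that range $|R|\le C(|x|/3)^n$ and $|V|\le C|x|^C$.

Since $Rp_{n-j}\perp p_{n-i}$ for $i>j+M$, Bessel's inequality gives
$$\sum_{i>j+M}\partial_{ij}^2\le4\int(V-R)^2d\nu\le C\varpi(1/M)/M.$$
The right side is at most $CM^{-1-\beta}$. By (10) and the subadditivity of $\varpi$, it is also at most $Ca_nn^{-\varepsilon}M^{-2}$.

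Finally, $\sum_i\partial_{ij}^2\le C$ by (F3), and $a_nn^{-\varepsilon}\ge c$ by (10). Summing over dyadic ranges of $i-j$ gives (9), since $\sigma<1$. ∎

Write $s=\gamma_nS_n=\sum_jc_jp_{n-j}$, so that $c_0=1$.

**Lemma 4.** *Uniformly in $\lambda$, we have $\sum_{j\le n/2}|c_j|\le C$. For each fixed $J\ge1$, all large $n$ and all $z\in\mathbb C$,*
$$\Big|s(a_nz)-\sum_{j<J}c_jp_{n-j}(a_nz)\Big|\le C\big(J^{-\beta/2}+n^{-\varepsilon/4}\big)\mathcal E_n(z),\tag{11}$$
*with $C$ independent of $J$.*

*Proof.* Normalize the norm as $\|f\|_S^2=t_0\|f\|^2+t_1\|\partial f\|^2$ with $t_0+t_1=1$. By (F3), $\|s\|_S\le\|p_n\|_S\le C$. By (F3) and (F4),
$$\Big(\sum_{j\le n/2}f_j^2\Big)^{1/2}\le C\|\partial f\|\le C\|f\|_S\qquad(f\in\Pi_n).\tag{12}$$

*Decay of the coefficients.* Put $y=\partial s$ and
$$H(M)^2=\sum_{j\ge M}(t_0c_j^2+t_1y_j^2),\qquad N(M)=\sum_{j<M}|c_j|.$$
Let $M\le n/4$ be a power of $2$. Let $\chi_M$ multiply the $j$th coefficient by $\chi_M(j)=\min(1,(j-M)_+/M)$, and set $E_M=\partial\chi_Ms-\chi_M\partial s$. Then
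$$(E_M)_i=\sum_{j<i}\partial_{ij}\big(\chi_M(j)-\chi_M(i)\big)c_j.$$
This vanishes for $i\le M$, and only the columns $j<2M$ contribute. By (9) and the triangle inequality,
$$\|E_M\|\le C\kappa M^{-\sigma}N(2M).$$

Since $\chi_Ms\in\Pi_{n-1}$, Sobolev orthogonality gives
$$0=\sum_j\chi_M(j)(t_0c_j^2+t_1y_j^2)+t_1\sum_jy_j(E_M)_j.$$
Therefore $H(2M)^2\le H(M)\|E_M\|$, and so $H(2M)\le\frac14H(M)+\|E_M\|$. Induction yields $H(M)\le C\kappa M^{-\sigma}N(M)$. Hence
$$\|\chi_Ms\|_S\le H(M)+\|E_M\|\le C\kappa M^{-\sigma}N(2M).\tag{13}$$

Take the first choice of $(\kappa,\sigma)$. By (12), (13) and Cauchy–Schwarz,
$$N(4M)\le(1+CM^{-\beta/2})N(2M)\qquad(M\le n/8).$$
The product of these factors over dyadic $M$ converges, and $N(2)\le C$. So $N(2M)\le C$ in (13), and
$$\sum_{M\le j\le n/2}c_j^2\le CM^{-1-\beta}\qquad(M\ge1).\tag{14}$$
This proves the first assertion.

*The part of low degree.* Choose a dyadic $M_*\in(n/16,n/8]$ and put $u=\chi_{M_*}s$. The second choice of $(\kappa,\sigma)$ in (13), together with (12), gives
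$$\|u'\|\le Ca_n^{-1/2}n^{-\varepsilon/4}.$$
Convexity gives $Q(x)-Q(t)\ge Q(x-t)$ for $0\le t\le x$. So Cauchy–Schwarz yields $|u(x)-u(0)|W(x)\le C\|u'\|$ on $\mathbb R$.

Also $\int uW^2dx=0$, because $s$ is orthogonal to constants. It follows that $|u(0)|\le C\|u'\|$. Thus
$$\sup_{\mathbb R}|uW|\le Ca_n^{-1/2}n^{-\varepsilon/4}.\tag{15}$$

*Summation.* For $M\le n/2$ and $|x|\le1$, (F1) gives
$$\sum_{j<M}(p_{n-j}W)^2(a_nx)\le\frac C{a_n}\sum_{j<M}\Big(\Big||x|-\frac{a_{n-j}}{a_n}\Big|+n^{-2/3}\Big)^{-1/2}\le CMe_n(x)^2.\tag{16}$$
For the last inequality, note that the points $a_{n-j}/a_n$ have spacing $\asymp1/n$. If $1-|x|\ge CM/n$ or $1-|x|\le n^{-2/3}$, the bound holds term by term. Otherwise the middle sum is $O(\sqrt{nM})$, which suffices.

Now write
$$s-\sum_{j<J}c_jp_{n-j}=u+\sum_{J\le j<2M_*}(1-\chi_{M_*}(j))c_jp_{n-j}.$$
Apply (15) to $u$. Apply Cauchy–Schwarz with (14) and (16) to each dyadic block of the last sum. This proves (11) on $[-1,1]$, where $\mathcal E_n(x)W(a_nx)\asymp e_n(x)$. The maximum principle extends it to $\mathbb C$. ∎

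**Proof of (a) and (c).** As a function of $\zeta$, $G_n$ is bounded, and its real part on the circle is $V(\cos\theta)$, which is uniformly Hölder. By Privalov's theorem, $G_n$ is uniformly Hölder on the closed disc. Since $|G_n|\asymp1$ on the circle, a second application shows that $\log B_n$ is uniformly Hölder too. Moreover, $\log B_n$ is even with real coefficients. So $B_n(-1)=B_n(1)>0$ and $B_n(\pm i)=\sqrt{\Gamma_n/\rho_n(0)}$.

Take any sequence $(n,\lambda_n)$. Pass to a subsequence along which $c_j\to b_j$ for every $j$ and $B_n\to B$ uniformly on the closed disc. Then $\sum|b_j|<\infty$.

Insert Lemma 2(b),(c) in (11), using $\mathcal E_n\le C|\Psi_n|$. Let $n\to\infty$ and then $J\to\infty$. We obtain (a), the first assertion of (c), and Theorem 1(b), each with $\sum b_j\zeta^j$ in place of $B_n$. Theorem 1 identifies this series with $B$.

For a fixed nonreal $z$, take $z_n=z/a_n$ and use $n/a_n\to\infty$.

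**Proof of (b).** By parity we may assume $z_n\to1$. By (F1) and the maximum principle, the limits $u_j=\lim p_{n-j}(a_nz_n)/\mathcal E_n(z_n)$ exist along a subsequence and are bounded independently of $j$.

The three-term recurrence for $p_n$, with $\gamma_{n-1}/\gamma_n\sim a_n/2$, gives $u_{j-1}+u_{j+1}=2u_j$ for $j\ge1$. A bounded solution is constant. Now use (11) and $\sum b_j=B(1)$.

**Proof of (d).** Call $\xi$ a *midpoint* if $a_n\xi$ is as in (F2). Take $\delta>0$ small and then $n$ large. By (b) and (F2), $s(a_n\xi)$ and $p_n(a_n\xi)$ have the same sign at every midpoint with $|\xi|\ge1-2\delta$.

By (4) there is a midpoint $\xi_*\in[1-2\delta,1-\delta]$. Let $p_n$ have $q$ zeros in $(-a_n\xi_*,a_n\xi_*)$. The signs of $s$ at the outer midpoints and at $\pm\infty$ give $n-q$ distinct real zeros of $s$ outside this interval.

By (4) and (F2), $\cos\Theta_n$ alternates in sign at the midpoints in $[-\xi_*,\xi_*]$. Its modulus there is at least a constant $c_1>0$ independent of $\delta$. So the monotone phase $\Theta_n$ crosses at least $q$ odd multiples of $\pi/2$.

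The functions $\arg B_n$ are equicontinuous and vanish at $\pm1$. For small $\delta$ we therefore have $|\arg B_n|\le c_1/2$ at $x=\pm\xi_*$. Hence $\Theta_n+\arg B_n$ crosses the same odd multiples of $\pi/2$.

Evaluate (a) at $\pm\xi_*$ and at successive points where this new phase equals the intermediate multiples of $\pi$. We find $q$ further sign changes of $s$. Thus $s$ has $n$ distinct real zeros. ∎

## 5. Proof of Theorem 3

This section has its own notation. The idea is to choose a nearly extremal polynomial $Y$ with a prescribed complex zero, and to add tiny masses at some of its real zeros and critical points. Up to a small error, $S_n/Y$ then has so many critical points that it must be nearly constant.

**Proposition.** *Let $w_0,w_1\in X$, $x_*>1$ and $\operatorname{Im}z_0>0$. There are nonnegative $v_{0,n},v_{1,n}\in C^\infty(\mathbb R)$, supported in $[-1,1]\cup[x_*-1/n,x_*+1/n]$ and tending to zero uniformly with all derivatives, with the following property. The monic Sobolev polynomial $S$ of degree $n$ for $(w_0+v_{0,n},w_1+v_{1,n})$ has a zero and a critical point tending to $z_0$.*

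*Proof.* Let $\|\cdot\|_\infty$ and $\|\cdot\|_2$ be the unweighted norms on $[-1,1]$, and let $T_j$ be the Chebyshev polynomials. Write $a\lesssim b$ if $a\le e^{C\log^2n}b$. Put
$$N=\lfloor\sqrt n\rfloor,\qquad\eta=e^{-n^{3/4}},\qquad\Phi=\varphi(x_*)^n.$$

Choose $\chi\in X$ with $\chi=1$ on $|x|\le1-n^{-3}$ and $|\chi^{(k)}|\le C_kn^{3k}$. For $P\in\Pi_n$, Markov's inequality gives
$$\|P'\|_\infty\lesssim\|P\|_\infty\lesssim\|P\sqrt\chi\|_2.\tag{17}$$
The Bernstein–Walsh inequality $|P(z)|\le\|P\|_\infty|\varphi(z)|^n$ and Cauchy's estimate give
$$|P'(x)|+|P''(x)|\lesssim\Phi\|P\|_\infty\qquad(|x-x_*|\le1/n).\tag{18}$$

**Step 1. The target polynomial.** Let $x_i=x_*+i/n^2$ for $1\le i\le N$, and $q=\prod(x-x_i)$. Let $p$ be the monic orthogonal polynomial of degree $n-N$ for $q^2dx$ on $[-1,1]$. Put $M=\|qp\|_\infty$.

For $R\in\Pi_{n-N}$ and $z\notin[-1,1]$, orthogonality gives
$$R(z)\int_{-1}^1\frac{p^2q^2}{z-x}\,dx=p(z)\int_{-1}^1\frac{Rpq^2}{z-x}\,dx.$$
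Since $\overline{1/(z-x)}=(z-x)/|z-x|^2$, the integral on the left has modulus at least
$$\|qp\|_2^2\,\operatorname{dist}(z,[-1,1])/(1+|z|)^2.$$
By Cauchy–Schwarz and (17), on compact subsets of $\mathbb C\setminus[-1,1]$,
$$|R(z)/p(z)|\lesssim\|qR\|_\infty/M.\tag{19}$$

Let $h=(x-z_0)(x-\bar z_0)$, let $h_0$ be a monic quadratic factor of $p$, and put
$$Y=qp\,h/h_0.$$
This is a real monic polynomial of degree $n$. The zeros of $h_0$ lie in $[-1,1]$, so two applications of Markov's inequality give $\|Y\|_\infty\lesssim M$.

By Rolle's theorem, $Y'(y_i)=0$ for some $y_i\in(x_i,x_{i+1})$, $1\le i<N$. All zeros of $Y$ except the nearest are at distance at least $n^{-2}/2$ from $y_i$. Since $(Y'/Y)(y_i)=0$, the nearest is at distance at least $n^{-3}/2$. So the $2N-1$ nodes $x_i,y_i$ are separated by at least $n^{-3}/2$.

**Step 2. The perturbation.** Fix $b\in X$ with integral $1$, and put $b_\eta(x)=\eta^{-1}b(x/\eta)$. Define
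$$v_{0,n}=e^{-\log^2n}\chi+(\eta\Phi)^{-2}\sum_ib_\eta(x-x_i),\qquad v_{1,n}=(\eta\Phi)^{-2}\sum_ib_\eta(x-y_i).$$
These tend to zero with all derivatives, because $\Phi$ grows exponentially.

By (18), $|Y|\lesssim\eta\Phi M$ within distance $\eta$ of each $x_i$. Likewise $|Y'|\lesssim\eta\Phi M$ within distance $\eta$ of each $y_i$. So the perturbed Sobolev norm of $Y$ is $\lesssim M$. By minimality, the same holds for $S$.

By (17), $\|S\|_\infty\lesssim M$. Also, the support of each bump contains a point where $|S|$, respectively $|S'|$, is $\lesssim\eta\Phi M$. By (18),
$$|S(x_i)|\lesssim\eta\Phi M,\qquad|S'(y_i)|\lesssim\eta\Phi M.\tag{20}$$

**Step 3. Making the conditions exact.** By Hermite interpolation, choose $E=rT_{n-4N}$ with $\deg r\le4N-3$ and
$$E(x_i)=S(x_i),\quad E'(x_i)=0,\qquad E(y_i)=0,\quad E'(y_i)=S'(y_i).$$
At the nodes, $T_{n-4N}\ge e^{-CN}\Phi$ and $|T_{n-4N}'/T_{n-4N}|\le Cn$. By (20), the interpolation data for $r$ are at most $e^{CN}\eta M$. By the separation of the nodes, the Hermite basis polynomials are at most $n^{CN}$ on $[-1,1]$. Since $N\log n=o(n^{3/4})$, for large $n$
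$$\|E\|_\infty\le n^{CN}\eta M\le\eta^{1/2}M.\tag{21}$$

We have $\deg E<n$. Thus $S-E=qR$, where $R$ is monic of degree $n-N$ and $\|qR\|_\infty\lesssim M$.

**Step 4. Rigidity.** The function
$$f=\frac{S-E}{Y}=\frac{R\,h_0}{p\,h}$$
is analytic in $\Omega'=\Omega\setminus\{z_0,\bar z_0\}$, and $f(\infty)=1$. By (19) and the maximum principle, $|f|\lesssim1$ on compact subsets of $\Omega'$.

Both $(S-E)'$ and $Y'$ vanish at each $y_i$, and $Y(y_i)\ne0$. So $f'$ has $N-1$ zeros within $1/n$ of $x_*$. Dividing them out and using the maximum principle gives $|f'|\lesssim e^{-cN}$ on a fixed small disc about $x_*$.

By the two-constants theorem, $|f-f(x_*)|\lesssim e^{-c_KN}$ on every compact $K\subset\Omega'$, with $c_K>0$. Since $\log^2n=o(N)$ and $f(\infty)=1$, we conclude that $f\to1$ locally uniformly in $\Omega'$.

Next apply (19) to $T_{n-N}$. On compact subsets of $\{\operatorname{Im}z>0\}\setminus\{z_0\}$ it gives
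$$|Y(z)|\ge e^{-CN}M|\varphi(z)|^n.$$
By (21) and Bernstein–Walsh, $E/Y\to0$ there. Hence $S/Y\to1$ on these sets.

Let $\mathcal C$ be a small circle about $z_0$. By Rouché's theorem, $S$ has exactly one zero inside $\mathcal C$ for large $n$.

On $\mathcal C$ we have $S'/S=Y'/Y+o(1)$. This has imaginary part at most $-cn$, because $n-2$ zeros of $Y$ lie in a fixed real interval. So $S'/S$ has winding number zero on $\mathcal C$, and $S'$ also has exactly one zero inside. ∎

**Proof of Theorem 3.** Let $U$ be an open disc in the upper half-plane, and let $k\ge1$. Let $\mathcal O_{U,k}\subset X^2$ consist of the pairs with $w_0\not\equiv0$ for which some $S_n$, $n\ge k$, has a zero and a critical point in $U$. This set is open, because $S_n$ depends continuously on finitely many moments.

It is also dense. By dilation, the pairs supported in some $[-r,r]$, $r<1$, are dense in $X^2$. Rescale such an interval to $[-1,1]$, which preserves the form of the norm up to constant factors in the weights. Then apply the Proposition with $x_*\in(1,1/r)$ and $z_0\in U/r$.

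The pairs that are positive on $[-1+1/k,1-1/k]$ form another open dense set. Intersect all these sets, over all $k$ and all discs with rational centre and radius. Baire's theorem and symmetry under conjugation complete the proof. ∎

## References

[AMPR] M. Alfaro, J. J. Moreno-Balcázar, A. Peña, M. L. Rezola, *Sobolev orthogonal polynomials: balance and asymptotics*, arXiv:math/0606589.

[AMR] M. Alfaro, A. Martínez-Finkelshtein, M. L. Rezola, *Asymptotic properties of balanced extremal Sobolev polynomials: coherent case*, J. Approx. Theory 100 (1999).

[BR] V. S. Buyarov, E. A. Rakhmanov, *Families of equilibrium measures in an external field on the real axis*, Sb. Math. 190 (1999).

[DL] Z. Ditzian, D. S. Lubinsky, *Jackson and smoothness theorems for Freud weights in $L_p$*, Constr. Approx. 13 (1997). See also Lubinsky's survey, arXiv:math/0701099.

[EG] C. Escribano, R. Gonzalo, *Zeros of orthogonal polynomials and some matrix inequalities*, arXiv:2503.15131.

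[GK] W. Gautschi, A. B. J. Kuijlaars, *Zeros and critical points of Sobolev orthogonal polynomials*, J. Approx. Theory 91 (1997).

[GLM] J. S. Geronimo, D. S. Lubinsky, F. Marcellán, *Asymptotics for Sobolev orthogonal polynomials for exponential weights*, Constr. Approx. 22 (2005).

[KM] T. Kriecherbauer, K. T.-R. McLaughlin, *Strong asymptotics of polynomials orthogonal with respect to Freud weights*, Internat. Math. Res. Notices (1999).

[Li] A. Little, *A Riemann–Hilbert representation for Sobolev orthogonal polynomials*, arXiv:2608.08397.

[LL] E. Levin, D. S. Lubinsky, *Orthogonal Polynomials for Exponential Weights*, Springer, 2001.

[LP] G. López Lagomasino, H. Pijeira Cabrera, *Zero location and $n$th root asymptotics of Sobolev orthogonal polynomials*, J. Approx. Theory 99 (1999).

[MB] J. J. Moreno-Balcázar, *A note on the zeros of Freud–Sobolev orthogonal polynomials*, J. Comput. Appl. Math. 207 (2007).

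[MF] A. Martínez-Finkelshtein, *Bernstein–Szegő's theorem for Sobolev orthogonal polynomials*, Constr. Approx. 16 (2000).

[MS] S. Majumder, A. Swaminathan, *Sobolev orthogonal polynomials on the unit circle with varying inner product*, arXiv:2610.31994.

[RS] J. M. Rodríguez, J. M. Sigarreta, *Sobolev spaces with respect to measures in curves and zeros of Sobolev orthogonal polynomials*, arXiv:0805.4761.
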